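\documentclass[12pt]{article}

\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{The theorems of Carlitz, McConnel and Burnside\\ for quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

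\begin{abstract}
In this paper, we prove that a cyclotomic scheme with at least two classes over any finite field has no quantum symmetry. In particular, no Paley graph has quantum symmetry, and neither does any vertex-transitive graph of prime order other than the complete and the empty graph. We also obtain a quantum version of Burnside's theorem on permutation groups of prime degree.
\end{abstract}

\section{INTRODUCTION}

A classical rigidity theorem for finite fields was found by Carlitz \cite{Car} in 1960 and extended by McConnel \cite{McC}. Let $\F$ be a field with $q=p^r$ elements and $K$ a proper subgroup of $\F^\times$ of index $e$. Suppose that $g$ is a permutation of $\F$ such that
$$\frac{g(y)-g(x)}{y-x}\in K\quad\text{for all }x\neq y.$$
Then $g(x)=\alpha x^{p^j}+\beta$, where $\alpha\in K$, $\beta\in\F$ and $e$ divides $p^j-1$. For $e=2$ this determines the automorphism groups of the Paley graphs. For $q=p$ it is the main case of Burnside's theorem \cite{Bur}, which says that a transitive group of prime degree is either doubly transitive or a group of affine maps.

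Wang \cite{Wang} introduced the quantum permutation group $S_n^+$, which is strictly larger than $S_n$ for $n\geq4$. Bichon \cite{Bic} and Banica \cite{Ban} then defined quantum automorphism groups of graphs, and we use Banica's definition. A graph is said to have no quantum symmetry if its quantum automorphism group is its usual automorphism group. The classical theorems lead to two questions:
\begin{itemize}
\item[1.] Can a vertex-transitive graph of prime order have quantum symmetry without being complete or empty?
\item[2.] Can a Paley graph have quantum symmetry?
\end{itemize}

The first question goes back to Banica, Bichon and Chenevier \cite{BBC}. Such a graph is a Cayley graph of $\Z/p\Z$, and its type $k$ is the order of the multiplicative stabilizer of the connection set. They proved that there is no quantum symmetry when $p>6^{\varphi(k)}$, where $\varphi$ is Euler's function. Banica and Bichon \cite{BB} treated the vertex-transitive graphs of order at most $11$ apart from the Petersen graph. Chassaniol \cite{Cha} settled further small cases by means of intertwiner spaces.

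For the second question, the Paley graph of prime order $p$ has type $(p-1)/2$, which is far outside the range of \cite{BBC}. The Paley graphs of orders $5$, $9$, $13$ and $17$ are known to have no quantum symmetry \cite{Ban,BB,Cha,Sch}. We know of no earlier result which covers infinitely many Paley graphs.

Our aim is to answer both questions completely. The cyclotomic scheme of $K$ is the complete directed graph on $\F$ in which the edge $(x,y)$ has the colour $(y-x)K$. We prove

\begin{main}[Theorem \ref{cyclotomic}]
Let $\F$ be a finite field and $K$ a proper subgroup of $\F^\times$. Then the cyclotomic scheme of $K$ has no quantum symmetry. In particular, no Paley graph and no Paley tournament has quantum symmetry.
\end{main}

The terminology is explained in Section 2. For prime fields the theorem has the following consequences.

\begin{main}[Corollary \ref{prime} and Theorem \ref{burnside}]
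Let $p$ be a prime. A vertex-transitive graph or directed graph on $p$ vertices has quantum symmetry if and only if $p\geq5$ and it is complete or empty. A closed quantum subgroup of $S_p^+$ which contains a $p$-cycle is either doubly transitive or a classical group of affine maps of $\F_p$.
\end{main}

The method has some resemblance to the work of Liu, Wang and Wu \cite{LWW} on Young's inequality. They study a convolution through the Fourier transform, which turns it into a product and turns a twist of one factor into an automorphism of the dual algebra. The extremal elements they find are the shifts of group-like projections. We work with the group $\F^\times$. The invariant tensors with three indices give a convolution algebra on $\F^\times$. Its Fourier transform is an algebra of functions under the pointwise product, and the twist by a character of $\F^\times/K$ acts on it by a translation. We show that this algebra contains all shifts of a nontrivial group-like projection, and that this forces commutativity. The norm estimates of \cite{LWW} are not used. Our main tools are congruences and valuations of Jacobi sums.

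Several ingredients have precedents. Spaces of invariant tensors were used for these questions in \cite{Ban,Cha}, and our product on them is that of the Terwilliger algebra \cite{Ter}. Binomial coefficients modulo $p$ appear in the classical proofs \cite{Car,McC,BL}. Jacobi sums and carries were applied to Paley graphs in \cite{CSX}, and digits were recovered from twisted Gauss sums in \cite{NZ}. Our last step resembles the theorem of \cite{KSW} that quantum automorphisms of finite groups are classical.

The paper has four more sections. Section 2 recalls quantum permutations and Jacobi sums. Section 3 constructs the convolution algebra and computes its Fourier transform. Section 4 finds the group-like projection and its shifts. Section 5 proves the main theorems.

\section{PRELIMINARIES}

This section fixes the notation for quantum permutations and for harmonic analysis on a finite field.

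Let $X$ be a finite set and $B$ a unital C$^*$-algebra. A \emph{magic unitary} is a matrix $u=(u_{xy})_{x,y\in X}$ of projections in $B$ such that every row and every column has sum $1$. The entries of one row, or of one column, are then mutually orthogonal, and $u$ is unitary.

The quantum automorphism group of a family of complex $X\times X$ matrices is given by the universal C$^*$-algebra generated by the entries of a magic unitary which commutes with the family \cite{Ban}. The family has \emph{no quantum symmetry} if this algebra is commutative. In that case it is the algebra of functions on the group of permutations of $X$ which preserve the matrices. For a graph or a directed graph, always without loops, the family consists of the adjacency matrix.

The following lemma is well known.

\begin{lemma}\label{colour}
A magic unitary $u$ commutes with a complex matrix $A$ if and only if
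$$\big(A(x,y)-A(x',y')\big)u_{xx'}u_{yy'}=0\quad\text{for all }x,y,x',y'\in X.$$
\end{lemma}
\begin{proof}
The $(x,y')$ entry of $Au=uA$ is $\sum_yA(x,y)u_{yy'}=\sum_{x'}u_{xx'}A(x',y')$. Multiplying on the left by one $u_{xx'}$ and on the right by one $u_{yy'}$ gives the stated relation. Conversely, sum the stated relation over $y$ and $x'$.
\end{proof}

From now on $\F$ is a field with $q=p^r$ elements and $K$ is a proper subgroup of $\F^\times$ of order $k$. Thus $K=\{s\mid s^k=1\}$ and $e=(q-1)/k\geq2$. For $c\in\F^\times/K$, let $A_c(x,y)=1$ if $y-x\in c$ and $A_c(x,y)=0$ otherwise. The family $(A_c)_c$ is the \emph{cyclotomic scheme} of $K$. We call a magic unitary \emph{admissible} if it commutes with every $A_c$. By Lemma \ref{colour}, this means that
\begin{equation}\label{adm}
u_{xx'}u_{yy'}=0\quad\text{unless}\quad (y-x)K=(y'-x')K.
\end{equation}
If $q$ is odd and $K$ is the group of squares, then $A_K$ is the adjacency matrix of the Paley graph when $q\equiv1\pmod4$, and of the Paley tournament when $q\equiv3\pmod 4$.

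Let $\mathfrak{p}$ be a prime above $p$ in the ring $\Z[\exp(2\pi i/(q-1))]$, and identify its residue field with $\F$. Let $\omega$ be the character of $\F^\times$ with $\omega(s)\equiv s\pmod{\mathfrak{p}}$. The characters of $\F^\times$ are the powers $\omega^n$, where $n$ lies in
$$\Gamma=\Z/(q-1)\Z.$$
For functions $f,g$ on $\F^\times$ we put
$$(f*g)(s)=\sum_{v\in\F^\times}f(v)g(s/v),\qquad f^\dagger(s)=\overline{f(1/s)},\qquad \hat f(n)=\sum_{s\in\F^\times}f(s)\omega^{-n}(s).$$
The Fourier transform $f\mapsto\hat f$ is a $*$-isomorphism from $(C(\F^\times),*,\dagger)$ onto $C(\Gamma)$. The group-like projections of $C(\Gamma)$ in the sense of \cite{LWW} are the indicator functions of subgroups, and their shifts are the indicator functions of cosets.

For $m,n\in\Gamma$ the Jacobi sum is
$$J(m,n)=J(n,m)=\sum_{s\neq0,1}\omega^m(s)\omega^n(1-s).$$
Suppose that $1\leq m,n\leq q-2$. The sum $\sum_{s\neq0}s^j\in\F$ is $-1$ if $q-1$ divides $j$, and is $0$ otherwise. Expanding $(1-s)^n$, we therefore obtain
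\begin{equation}\label{cong}
J(-m,n)\equiv-(-1)^m\binom nm\pmod{\mathfrak{p}}.
\end{equation}

For $0\leq n\leq q-1$ we write $n=\sum_{i=0}^{r-1}n_ip^i$ with $0\leq n_i\leq p-1$, and we regard the index $i$ as an element of $\Z/r\Z$. Lucas's theorem says that
\begin{equation}\label{lucas}
\binom nm\equiv\prod_i\binom{n_i}{m_i}\pmod p.
\end{equation}
For $n\in\Gamma$, let $\sigma(n)$ be the sum of the digits of the representative of $n$ in $\{0,\dots,q-2\}$. We will need Stickelberger's theorem \cite[Proposition 6.13]{Was}. Since a Jacobi sum is, up to sign, a quotient of Gauss sums, it takes the following form.

\begin{proposition}\label{stick}
If $m$, $n$ and $m+n$ are nonzero in $\Gamma$, then the $\mathfrak{p}$-adic valuation of $J(-m,-n)$ is
$$\frac{\sigma(m)+\sigma(n)-\sigma(m+n)}{p-1}.$$
\end{proposition}

\section{CONVOLUTION OF INVARIANT TENSORS}

\begin{definition}
A function $t:\F^3\to\C$ is invariant if for every admissible magic unitary $u$ and all $x,z,x',y',z'\in\F$ we have
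\begin{equation}\label{inv3}
\sum_yt(x,y,z)u_{xx'}u_{yy'}u_{zz'}=t(x',y',z')u_{xx'}u_{zz'}.
\end{equation}
\end{definition}

Summing (\ref{inv3}) over $z'$ gives
\begin{equation}\label{inv2}
\sum_yt(x,y,z)u_{xx'}u_{yy'}=\sum_{z'}t(x',y',z')u_{xx'}u_{zz'}.
\end{equation}
Conversely, multiplying (\ref{inv2}) on the right by one $u_{zz'}$ gives (\ref{inv3}).

We identify $t$ with the family $(T_x)_{x\in\F}$ of matrices $T_x(z,y)=t(x,y,z)$. Let $U^{xx'}$ be the matrix with entries $U^{xx'}(y,y')=u_{xx'}u_{yy'}$. Then (\ref{inv2}) reads
\begin{equation}\label{invmat}
T_xU^{xx'}=U^{xx'}T_{x'}\quad\text{for all }x,x'\in\F.
\end{equation}

\begin{proposition}\label{tensors}
The invariant functions have the following properties.
\begin{itemize}
\item[(1)] They form a $*$-algebra under the matrix product and adjoint, taken separately for each $x$.
\item[(2)] The constant function $1$ is invariant. If $\theta:\F\to\C$ is constant on the cosets of $K$, then the family of diagonal matrices $D^\theta_x(y,y)=\theta(y-x)$ is invariant.
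\item[(3)] If $t$ is invariant, then so are $\overline{t(x,y,z)}$, $t(z,y,x)$ and $t(x^p,y^p,z^p)$.
\end{itemize}
\end{proposition}
\begin{proof}
$(1)$ Closure under linear combinations and products is clear from (\ref{invmat}). For the adjoint, fix $x'$ and let $V$ be the block column $(U^{xx'})_{x\in\F}$. Note that $U^{xx'}=(u_{xx'}I)u$, where $I$ is the identity matrix. Since $u$ is unitary, we have
$$V^*V=I,\qquad VV^*=\bigoplus_xu_{xx'}I.$$
Put $D=\bigoplus_xT_x$. Then $D^*$ commutes with $VV^*$, and (\ref{invmat}) says that $DV=VT_{x'}$. Hence $T_{x'}=V^*DV$ and
$$VT_{x'}^*=VV^*D^*V=D^*VV^*V=D^*V.$$
This is (\ref{invmat}) for the family $(T_x^*)_x$.

$(2)$ The first statement follows from $\sum_yu_{yy'}=1$. The second follows from (\ref{adm}) and (\ref{invmat}).

$(3)$ Let $u$ be admissible with entries in $B$. The matrices $A_c$ are real, so $u$ is also admissible over the conjugate C$^*$-algebra $\overline{B}$. Equation (\ref{inv3}) for $t$ in $\overline B$ is equation (\ref{inv3}) for $\overline t$ in $B$. So $\overline t$ is invariant. Taking adjoints in (\ref{inv3}) for $\overline t$ shows that $t(z,y,x)$ is invariant.

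The Frobenius map $\phi(x)=x^p$ permutes the cosets of $K$. By (\ref{adm}), the magic unitary $(u_{\phi^{-1}(x)\phi^{-1}(y)})_{x,y}$ is admissible. Equation (\ref{inv3}) for $t$ and this magic unitary is equation (\ref{inv3}) for $t(x^p,y^p,z^p)$ and $u$.
\end{proof}

For $f\in C(\F^\times)$ we define
$$t_f(x,y,z)=f\Big(\frac{y-x}{z-x}\Big)\quad\text{if }y\neq x\text{ and }z\neq x,$$
and $t_f(x,y,z)=0$ otherwise. Let
$$\cS=\{f\in C(\F^\times)\mid t_f\text{ is invariant}\}.$$
We write $\delta_s$ for the indicator function of a point $s$. Define $Rf(s)=f(1-s)$ for $s\neq1$, and $Rf(1)=0$.

\begin{proposition}\label{algebra}
The space $\cS$ is a $*$-subalgebra of $(C(\F^\times),*,\dagger)$ which contains the unit $\delta_1$ and the constant function $1$. If $f\in\cS$, then $\overline f$, $\omega^kf$, $s\mapsto f(s^p)$ and $Rf$ belong to $\cS$.
\end{proposition}
\begin{proof}
The matrix product of $t_f$ and $t_g$ is $t_{f*g}$, and the adjoint of $t_f$ is $t_{f^\dagger}$. So $\cS$ is a $*$-subalgebra by Proposition \ref{tensors}(1). Let $\theta$ be the indicator function of $\F^\times$. Then $t_{\delta_1}=D^\theta$, and $t_1$ is the all-ones matrix multiplied on both sides by $D^\theta$. Hence $\delta_1,1\in\cS$.

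The character $\chi=\omega^k$ is trivial on $K$. Extend it by $\chi(0)=0$. Then $t_{\chi f}=D^{\overline\chi}\,t_f\,D^\chi$, so $\chi f\in\cS$. The statements on $\overline f$ and $f(s^p)$ follow from Proposition \ref{tensors}(3).

Finally, subtracting a multiple of $\delta_1$ does not change $Rf$, so we may assume that $f(1)=0$. Then $t_f$ is supported on triples of distinct points. For such triples
$$\frac{y-z}{x-z}=1-\frac{y-x}{z-x}.$$
Therefore $t_{Rf}(x,y,z)=t_f(z,y,x)$, which is invariant.
\end{proof}

The Fourier transform $\hat\cS$ is a unital $*$-subalgebra of $C(\Gamma)$. So there is a partition of $\Gamma$ such that $\hat\cS$ consists of all functions which are constant on its parts. We call the parts \emph{blocks}, and we call such functions \emph{block-constant}.

\begin{corollary}\label{blocks}
The blocks have the following properties.
\begin{itemize}
\item[(1)] The maps $n\mapsto-n$, $n\mapsto n+k$ and $n\mapsto pn$ permute the blocks.
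\item[(2)] If $b$ is a multiple of $k$, then $\{b\}$ is a block.
\item[(3)] If $h:\Gamma\to\C$ is block-constant, then so is $m\mapsto\sum_nh(n)J(-m,n)$.
\item[(4)] If $b\neq0$ and $\{b\}$ is a block, then $m\mapsto\sigma(m)-\sigma(m-b)$ is block-constant.
\end{itemize}
\end{corollary}
\begin{proof}
A function $h$ is block-constant exactly when $f=\sum_nh(n)\omega^n$ belongs to $\cS$. The three operations $\overline f$, $\omega^kf$ and $f(s^p)$ now give $(1)$. Since $1\in\cS$, the set $\{0\}$ is a block, and $(2)$ follows from $(1)$. The function in $(3)$ is $\widehat{Rf}$.

For $(4)$, apply $(3)$ to $h=\delta_b$. We see that $J(-m,b)$ is block-constant as a function of $m$, and so is its valuation. For $m\neq0,b$ this valuation is $(\sigma(m)+\sigma(-b)-\sigma(m-b))/(p-1)$ by Proposition \ref{stick}. The two excluded points are blocks themselves.
\end{proof}

\section{A GROUP-LIKE PROJECTION AND ITS SHIFTS}

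In this section we show that the residue of $n$ modulo $p^a-1$ is block-constant, for some divisor $a$ of $r$ with $p^a\geq3$.

Put $\Lambda=\{0,1,\dots,q-1\}$. We identify $\Gamma$ with $\{0,\dots,q-2\}$ and declare $\{q-1\}$ to be one more block. The cyclic shift of the digits is multiplication by $p$ on $\Gamma$, and it fixes $q-1$. So it permutes the blocks of $\Lambda$.

Let $\cC$ be the algebra of block-constant functions $\Lambda\to\F_p$. If $h\in\cC$, then the indicator function of the support of $h$ is in $\cC$. So is the function which equals $1/h$ on that support and $0$ elsewhere.

For $h:\Lambda\to\F_p$ we define the upper and lower binomial transforms
$$\cU h(m)=(-1)^m\sum_{n\in\Lambda}\binom nmh(n),\qquad \cL h(n)=\sum_{m\in\Lambda}(-1)^m\binom nmh(m).$$
In $\F_p$ we have $(-1)^m=\prod_i(-1)^{m_i}$. By (\ref{lucas}), both transforms act digit by digit: if $h(n)=\prod_ih_i(n_i)$, then
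\begin{align}
\cU h(m)&=\prod_i\Big((-1)^{m_i}\sum_{d=0}^{p-1}\binom d{m_i}h_i(d)\Big),\label{upper}\\
\cL h(n)&=\prod_i\Big(\sum_{d=0}^{p-1}(-1)^d\binom{n_i}dh_i(d)\Big).\label{lower}
\end{align}

\begin{lemma}\label{pascal}
The transforms $\cU$ and $\cL$ map $\cC$ into itself.
\end{lemma}
\begin{proof}
The sets $\{0\}$ and $\{q-1\}$ are blocks. So we only need to check that $\cU h$ and $\cL h$ are constant on the blocks contained in $\Lambda_0=\{1,\dots,q-2\}$.

On $\Lambda_0$ the functions $\cU\delta_0$ and $\cL\delta_{q-1}$ vanish, and $\cU\delta_{q-1}=\cL\delta_0=1$. It remains to consider the indicator function $h$ of a block in $\Lambda_0$, which we regard as integer-valued. By (\ref{cong}), for $m,n\in\Lambda_0$ we have
$$\cU h(m)\equiv-\sum_{l\in\Gamma}h(l)J(-m,l),\qquad \cL h(n)\equiv-\sum_{l\in\Gamma}h(-l)J(n,l)\pmod{\mathfrak{p}}.$$
Both sums are block-constant by Corollary \ref{blocks}(1) and (3).
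\end{proof}

We will also apply Lemma \ref{pascal}, coefficient by coefficient, to block-constant functions with values in the polynomial ring $\F_p[\xi]$.

For $b\in\Lambda$, let
$$[b]=\{m\in\Lambda\mid m_i\leq b_i\text{ for all }i\}.$$
For $S\subseteq\Z/r\Z$, put $n_S=\sum_{i\in S}p^i$ and $Q_S=[n_S]$. Thus $Q_S$ consists of the numbers whose digits are $0$ or $1$ on $S$ and $0$ outside $S$. For $m\in Q_S$, let $\wt(m)$ be the number of nonzero digits of $m$. We define $\varepsilon_S:\Lambda\to\F_p$ by
$$\varepsilon_S(m)=(-1)^{\wt(m)}\quad\text{for }m\in Q_S,\qquad \varepsilon_S(m)=0\quad\text{for }m\notin Q_S.$$

\begin{lemma}\label{cube}
There is a nonempty set $S\subseteq\Z/r\Z$ such that $\varepsilon_S\in\cC$ and $n_S\neq q-1$.
\end{lemma}
\begin{proof}
Suppose first that $p=2$. Let $S$ be the set with $n_S=k$. Then $\delta_k\in\cC$ by Corollary \ref{blocks}(2), and $\varepsilon_S=\cU\delta_k\in\cC$.

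Now suppose that $p$ is odd. Put $b=\lfloor e/2\rfloor k$. Then
$$\frac{q-1}p\leq\frac{q-1}3\leq b\leq\frac{q-1}2.$$
Since $b$ is an integer, we get $q/p\leq b$. So the leading digit of $b$ satisfies $1\leq b_{r-1}\leq(p-1)/2$, and the set
$$S=\{i\mid 1\leq b_i\leq p-2\}$$
is not empty. Clearly $n_S\neq q-1$. Let $c\in\Lambda$ have the digits $c_i=b_i$ for $i\in S$ and $c_i=0$ for $i\notin S$.

By Corollary \ref{blocks}(2) we have $\delta_b\in\cC$. Hence $\cC$ contains
$$f(m)=\cU\delta_b(m)=\prod_i(-1)^{m_i}\binom{b_i}{m_i}.$$
The support of $f$ is $[b]$, so $1_{[b]}\in\cC$. By (\ref{upper}), $\cC$ also contains
$$\cU1_{[b]}(m)=\prod_i(-1)^{m_i}\binom{b_i+1}{m_i+1}.$$
The map $m\mapsto b-m$ permutes the blocks of $\Gamma$ by Corollary \ref{blocks}(1). It maps $[b]$ onto itself and replaces each digit $m_i$ by $b_i-m_i$. Composing $\cU1_{[b]}$ with it on $[b]$ and multiplying by $(-1)^b$, we see that $\cC$ contains
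$$g(m)=1_{[b]}(m)\prod_i(-1)^{m_i}\binom{b_i+1}{m_i}.$$
If $b_i=p-1$, the $i$-th factor is nonzero only for $m_i=0$. If $b_i\leq p-2$, it is nonzero for all $m_i\leq b_i$. So the support of $g$ is $[c]$.

Let $h\in\cC$ be the function which equals $f/g$ on $[c]$ and $0$ elsewhere. Then
$$h(m)=\prod_{i\in S}\Big(1-\frac{m_i}{b_i+1}\Big)\quad\text{for }m\in[c].$$
We compute $\cL h(n)$ for $n\in[c]$ by (\ref{lower}). Only digits $d\leq n_i\leq c_i$ contribute. The factors with $i\notin S$ are equal to $1$, and for $i\in S$ the factor is
$$\sum_{d=0}^{n_i}(-1)^d\binom{n_i}d\Big(1-\frac d{b_i+1}\Big)=
\begin{cases}1,&n_i=0,\\ (b_i+1)^{-1},&n_i=1,\\ 0,&n_i\geq2.\end{cases}$$
The corresponding factor of $g(n)$ is $1$ for $n_i=0$ and $-(b_i+1)$ for $n_i=1$. Therefore $\varepsilon_S=g\cdot\cL h\in\cC$.
\end{proof}

\begin{proposition}\label{subfield}
There is a divisor $a$ of $r$ with $p^a\geq3$ such that, for $S=a\Z/r\Z$, the set $Q_S$ is a union of blocks and $\{n_S\}$ is a block.
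\end{proposition}
\begin{proof}
Let $\mathcal{F}$ be the family of sets $S$ with $\varepsilon_S\in\cC$. It is closed under translation, because the cyclic shift of the digits permutes the blocks. It is closed under intersection, because $\varepsilon_{S\cap S'}=\varepsilon_S\varepsilon_{S'}^2$.

Let $S$ be a minimal nonempty member of $\mathcal{F}$ contained in the set given by Lemma \ref{cube}. By minimality, every translate of $S$ is either equal to $S$ or disjoint from it. So $S$ is a coset of a subgroup of $\Z/r\Z$. After a translation we have $S=a\Z/r\Z$ for a divisor $a$ of $r$, and
$$n_S=\frac{q-1}{p^a-1}.$$
If $p=2$, the set in Lemma \ref{cube} is a proper subset of $\Z/r\Z$, so $a\geq2$. Hence $p^a\geq3$ in all cases.

The set $Q_S$ is the support of $\varepsilon_S$, so it is a union of blocks. Finally $\cU\varepsilon_S=\delta_{n_S}$ by (\ref{upper}). So $\{n_S\}$ is a block.
\end{proof}

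We fix $a$ and $S$ as in Proposition \ref{subfield} for the rest of this section, and we put $q_0=p^a$. Note that $(q_0-1)n_S=q-1$ and $n_S\neq0$ in $\Gamma$. So far we have only used Jacobi sums modulo $\mathfrak{p}$. The next lemma uses their valuations.

\begin{lemma}\label{weight}
The integer-valued function $\wt$ is constant on every block contained in $Q_S$.
\end{lemma}
\begin{proof}
Suppose first that $a\geq2$. By Corollary \ref{blocks}(1), the set $\{pn_S\}$ is a block. Let $m\in Q_S$. In $\Gamma$ we have
$$m-pn_S=m+(q_0-1-p)n_S.$$
In base $q_0$, the integer on the right has $\wt(m)$ digits equal to $q_0-p$, and its other digits are equal to $q_0-1-p$. In particular it is less than $q-1$. The digit sums of these two numbers in base $p$ are $(a-1)(p-1)$ and $a(p-1)-1$, which differ by $p-2$. Hence
$$\sigma(m)-\sigma(m-pn_S)=(p-1)\wt(m)-\frac ra\big(a(p-1)-1\big).$$
The claim follows from Corollary \ref{blocks}(4).

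Now suppose that $a=1$. Then $p$ is odd and $S=\Z/r\Z$. By (\ref{lower}),
$$\cL1_{Q_S}(n)=\prod_i(1-n_i).$$
So the set $Y$ of numbers with no digit equal to $1$ is a union of blocks. For $n\in Y$, let $\nu(n)$ be the number of nonzero digits of $n$.

Let $n\in Y$ with $n\neq q-1$. Put $\gamma_i=1$ if $n_i\neq0$ and $\gamma_i=0$ otherwise, and put
$$d_i=n_i+(p-2)+\gamma_{i-1}-p\gamma_i,\quad i\in\Z/r\Z.$$
Since $n_i\neq1$, we have $0\leq d_i\leq p-1$. Moreover
$$\sum_{i=0}^{r-1}d_ip^i\equiv n+(p-2)n_S\equiv n-n_S\not\equiv0\pmod{q-1}.$$
So the $d_i$ are the digits of $n-n_S\in\Gamma$, and
$$\sigma(n)-\sigma(n-n_S)=(p-1)\nu(n)-r(p-2).$$
By Corollary \ref{blocks}(4), $\nu$ is constant on every block contained in $Y$. Therefore the function
$$h:\Lambda\to\F_p[\xi],\qquad h(n)=1_Y(n)\,\xi^{\nu(n)},$$
is block-constant. We have $h(n)=\prod_ih_0(n_i)$, where $h_0(0)=1$, $h_0(1)=0$ and $h_0(d)=\xi$ for $d\geq2$. As $p$ is odd,
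$$\sum_{d=0}^{p-1}h_0(d)=1-2\xi,\qquad -\sum_{d=0}^{p-1}d\,h_0(d)=\xi.$$
By (\ref{upper}), it follows that
$$\cU h(m)=\xi^{\wt(m)}(1-2\xi)^{r-\wt(m)}\quad\text{for }m\in Q_S.$$
This polynomial is block-constant by Lemma \ref{pascal}, and its order of vanishing at $\xi=0$ is $\wt(m)$.
\end{proof}

\begin{theorem}\label{shifts}
The algebra $\hat\cS$ contains every shift of the group-like projection $1_{(q_0-1)\Gamma}$. Consequently $\delta_s\in\cS$ for every nonzero $s$ in the subfield $\F_{q_0}$.
\end{theorem}
\begin{proof}
By Lemma \ref{weight}, the function $h(m)=1_{Q_S}(m)\,\xi^{\wt(m)}$ is block-constant. By Lemma \ref{pascal} and (\ref{lower}), so is
$$\cL h(n)=\prod_{i\in S}(1-n_i\xi)\in\F_p[\xi].$$
By unique factorization, this polynomial determines the nonzero digits $n_i$, $i\in S$, with their multiplicities. Hence the integer $\sum_{i\in S}n_i$ is block-constant. Shifting the digits, we see that $\sum_{i\in S+j}n_i$ is block-constant for every $j$. Since
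$$n\equiv\sum_{j=0}^{a-1}p^j\sum_{i\in S+j}n_i\pmod{q_0-1},$$
the residue of $n$ modulo $q_0-1$ is block-constant. This is the first statement.

If $s\in\F_{q_0}^\times$, then $\hat\delta_s(n)=\omega(s)^{-n}$ depends only on this residue. So $\delta_s\in\cS$.
\end{proof}

\section{ABSENCE OF QUANTUM SYMMETRY}

\begin{theorem}\label{cyclotomic}
Let $\F$ be a finite field of characteristic $p$ and $K$ a subgroup of $\F^\times$ of index $e\geq2$. Then the entries of every admissible magic unitary commute. Hence the quantum automorphism group of the cyclotomic scheme of $K$ is the finite group
$$\{x\mapsto\alpha x^{p^j}+\beta\mid\alpha\in K,\ \beta\in\F,\ p^j\equiv1\bmod e\}.$$
In particular, no Paley graph and no Paley tournament has quantum symmetry.
\end{theorem}
\begin{proof}
Since $q_0\geq3$, we can choose $s\in\F_{q_0}\setminus\{0,1\}$. By Theorem \ref{shifts}, both $\delta_s$ and $\delta_{1-s}$ belong to $\cS$.

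Let $u$ be admissible, and consider two entries $P_1=u_{xx'}$ and $P_2=u_{zz'}$. If $x=z$ or $x'=z'$, they are equal or orthogonal. So assume that $x\neq z$ and $x'\neq z'$. Put
$$y=x+s(z-x),\qquad y'=x'+s(z'-x'),\qquad P=u_{yy'}.$$
For $t=t_{\delta_s}$, each side of (\ref{inv2}) has a single nonzero coefficient, and we obtain
$$P_1P=P_1P_2.$$
We also have $y=z+(1-s)(x-z)$ and $y'=z'+(1-s)(x'-z')$. The same argument for $\delta_{1-s}$ gives $P_2P=P_2P_1$, that is, $PP_2=P_1P_2$. Therefore
$$PP_1P=P(P_1P_2)=P(PP_2)=PP_2=P_1P_2.$$
So $P_1P_2$ is self-adjoint, which means that $P_1$ and $P_2$ commute.

The description of the group is now McConnel's theorem \cite{McC}, as stated in the introduction.

For a Paley graph or tournament we have $e=2$, and the sum of the two matrices $A_c$ and the identity is the all-ones matrix. Every magic unitary commutes with the all-ones matrix. So a magic unitary which commutes with $A_K$ is admissible.
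\end{proof}

\begin{remark}
The hypothesis $e\geq2$ is necessary, since for $e=1$ the quantum automorphism group is $S_q^+$. It is also necessary in general to preserve all the colours. If $K=\F_p^\times$ and $q>p$, then a single $A_c$ is the adjacency matrix of a disjoint union of at least two complete graphs, and this graph has quantum symmetry.
\end{remark}

Under a Galois condition, one directed graph already determines a cyclotomic scheme. For $q=p$ this reduction is the one used in \cite{BBC}.

\begin{proposition}\label{cayley}
Let $H$ be a subgroup of $\F^\times$ with $H\F_p^\times=\F^\times$. Let $E$ be a nonempty proper subset of $\F^\times$ with $HE=E$. Then the directed graph on $\F$ with edges $\{(x,y)\mid y-x\in E\}$ has no quantum symmetry.
\end{proposition}
\begin{proof}
Let $\zeta=\exp(2\pi i/p)$. The adjacency matrix $A$ is diagonal in the basis of additive characters, with eigenvalues
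$$\lambda(v)=\sum_{x\in E}\zeta^{\operatorname{Tr}(vx)},\quad v\in\F,$$
where $\operatorname{Tr}$ is the trace of $\F$ over $\F_p$. Put
$$K=\{w\in\F^\times\mid\lambda(wv)=\lambda(v)\text{ for all }v\in\F\}.$$
This is a subgroup which contains $H$. If $K=\F^\times$, then $1_E$ is constant on $\F^\times$ by Fourier inversion, contrary to our assumption. So $K$ is proper.

For $j\in\F_p^\times$, the automorphism $\zeta\mapsto\zeta^j$ of $\mathbb{Q}(\zeta)$ sends $\lambda(v)$ to $\lambda(jv)$. Since $H\F_p^\times=\F^\times$, the numbers $\lambda(v)$ with $v\neq0$ are Galois conjugates of one another. The Galois group is abelian, so they all have the same stabilizer, and this stabilizer is $K\cap\F_p^\times$. It follows that for $v,v'\neq0$ we have $\lambda(v)=\lambda(v')$ exactly when $vK=v'K$. The stabilizer is proper because $K$ is proper. So these numbers are irrational, and in particular they differ from $\lambda(0)=|E|$.

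Hence the polynomials in $A$ are exactly the Fourier multipliers whose symbols are $K$-invariant. These include all the matrices $A_c$ of the cyclotomic scheme of $K$. Now apply Theorem \ref{cyclotomic}.
\end{proof}

\begin{corollary}\label{prime}
A vertex-transitive graph or directed graph with a prime number $p$ of vertices has quantum symmetry if and only if $p\geq5$ and it is complete or empty.
\end{corollary}
\begin{proof}
The order of the automorphism group is divisible by $p$, so this group contains a $p$-cycle. Thus we may identify the vertices with $\F_p$ so that the edge set is $\{(x,y)\mid y-x\in E\}$ for some $E\subseteq\F_p^\times$. If $E$ is nonempty and proper, apply Proposition \ref{cayley} with $H=\{1\}$. Otherwise the quantum automorphism group is $S_p^+$, which is classical exactly when $p\leq3$ \cite{Wang}.
\end{proof}

Let $\mathbb{G}$ be a closed quantum subgroup of $S_p^+$, so that $C(\mathbb{G})$ is generated by the entries of a magic unitary $u$. We say that $\mathbb{G}$ \emph{contains} a permutation if some character of $C(\mathbb{G})$ sends $u$ to its permutation matrix. We say that $\mathbb{G}$ is \emph{doubly transitive} if the complex matrices which commute with $u$ are spanned by the identity and the all-ones matrix. For a classical group this is the usual notion.

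\begin{theorem}\label{burnside}
Let $p$ be a prime and $\mathbb{G}$ a closed quantum subgroup of $S_p^+$ which contains a $p$-cycle. Then either $\mathbb{G}$ is doubly transitive, or $\mathbb{G}$ is a classical group which is conjugate in $S_p$ to a group of affine maps of $\F_p$.
\end{theorem}
\begin{proof}
Label the points by $\F_p$ so that the $p$-cycle is $x\mapsto x+1$. Suppose that $\mathbb{G}$ is not doubly transitive. Choose a matrix $A$ which commutes with $u$ and is not in the span of the identity and the all-ones matrix. Applying the character, we see that $A$ commutes with the $p$-cycle. So $A(x,y)=\theta(y-x)$, where $\theta$ is not constant on $\F_p^\times$.

Let $E=\{x\in\F_p^\times\mid\theta(x)=\theta(1)\}$. This is a nonempty proper subset of $\F_p^\times$. By Lemma \ref{colour}, $u$ commutes with the adjacency matrix of the directed graph defined by $E$. By the proof of Proposition \ref{cayley}, $u$ is admissible for a proper subgroup of $\F_p^\times$. The conclusion follows from Theorem \ref{cyclotomic}.
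\end{proof}

A transitive permutation group of prime degree $p$ contains a $p$-cycle by Cauchy's theorem. So Theorem \ref{burnside} reduces to Burnside's theorem for classical groups. Cauchy's theorem is not available for quantum permutation groups, and our argument does not decide the following.

\begin{question}
Suppose that the only vectors fixed by a closed quantum subgroup $\mathbb{G}$ of $S_p^+$ are the constant ones. Does the conclusion of Theorem \ref{burnside} hold without the assumption that $\mathbb{G}$ contains a $p$-cycle?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ban} T. Banica, Quantum automorphism groups of homogeneous graphs, \emph{J. Funct. Anal.} 224 (2005), 243--280.

\bibitem{BB} T. Banica and J. Bichon, Quantum automorphism groups of vertex-transitive graphs of order $\leq11$, \emph{J. Algebraic Combin.} 26 (2007), 83--105.

\bibitem{BBC} T. Banica, J. Bichon and G. Chenevier, Graphs having no quantum symmetry, \emph{Ann. Inst. Fourier} 57 (2007), 955--971.

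\bibitem{Bic} J. Bichon, Quantum automorphism groups of finite graphs, \emph{Proc. Amer. Math. Soc.} 131 (2003), 665--673.

\bibitem{BL} A. Bruen and B. Levinger, A theorem on permutations of a finite field, \emph{Canad. J. Math.} 25 (1973), 1060--1065.

\bibitem{Bur} W. Burnside, \emph{Theory of Groups of Finite Order}, second edition, Cambridge University Press, 1911.

\bibitem{Car} L. Carlitz, A theorem on permutations in a finite field, \emph{Proc. Amer. Math. Soc.} 11 (1960), 456--459.

\bibitem{CSX} D. B. Chandler, P. Sin and Q. Xiang, The Smith and critical groups of Paley graphs, \emph{J. Algebraic Combin.} 41 (2015), 1013--1022.

\bibitem{Cha} A. Chassaniol, Study of quantum symmetries for vertex-transitive graphs using intertwiner spaces, arXiv:1904.00455.

\bibitem{KSW} P. Kasprzak, P. M. So{\l}tan and S. L. Woronowicz, Quantum automorphism groups of finite quantum groups are classical, \emph{J. Geom. Phys.} 89 (2015), 32--37.

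\bibitem{LWW} Z. Liu, S. Wang and J. Wu, Young's inequality for locally compact quantum groups, arXiv:1611.04630.

\bibitem{McC} R. McConnel, Pseudo-ordered polynomials over a finite field, \emph{Acta Arith.} 8 (1963), 127--151.

\bibitem{NZ} C. Nien and L. Zhang, Converse theorem of Gauss sums, \emph{J. Number Theory} 221 (2021), 365--388.

\bibitem{Sch} S. Schmidt, On the quantum symmetry of distance-transitive graphs, \emph{Adv. Math.} 368 (2020), 107150.

\bibitem{Ter} P. Terwilliger, The subconstituent algebra of an association scheme I, \emph{J. Algebraic Combin.} 1 (1992), 363--388.

\bibitem{Wang} Shuzhou Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195 (1998), 195--211.

\bibitem{Was} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, second edition, Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
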